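\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{A local version of the Central Limit Theorem for real zeros of Gaussian processes and random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local limit theorem for the number of real zeros of Gaussian Kac, Kostlan, Weyl and trigonometric polynomials, and for the number of zeros of any stationary Gaussian process whose covariance is square integrable together with its derivatives. This gives an equivalent of the probability of having exactly $k$ zeros, uniformly in the central range, and turns the known Central Limit Theorems into approximations in total variation. The proof adapts to an integer-valued functional the sharp gradient, which Angst, Dalmao and Poly used to obtain convergence in total variation in the Breuer--Major Theorem. A small displacement along an independent copy of the process produces a binomial component in the number of zeros, and a shift along the sharp gradient of a quadratic form controls all the larger scales.
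\end{abstract}

\section{Framework and main results}

Let $(a_j)_{j\ge0}$ and $(b_j)_{j\ge1}$ be independent standard Gaussian variables, and let $\varphi$ be their density. We study the number $N$ of real zeros in five classical models.
\begin{itemize}
\item[(S)] The zeros in $[0,T]$ of a centered stationary Gaussian process with unit variance, whose covariance $\rho$ is smooth and satisfies $\rho^{(j)}\in L^2(\R)$ for all $j\ge0$.
\item[(T)] The zeros in $[0,2\pi]$ of the trigonometric polynomial $\sum_{j=1}^n (a_j\cos j\theta+b_j\sin j\theta)$.
\item[(K)] The real zeros of the Kac polynomial $\sum_{j=0}^n a_jz^j$.
\item[(E)] The real zeros of the elliptic, or Kostlan, polynomial $\sum_{j=0}^n a_j\binom nj^{1/2}z^j$.
\item[(W)] The real zeros of the Weyl polynomial $\sum_{j=0}^n a_jz^j/\sqrt{j!}$.
\end{itemize}
Limits are taken as $T$ or $n$ goes to infinity. The variable $N$ lives on a lattice $\mathcal K$, which is $\Z$ in case (S), $2\Z$ in case (T) and $n+2\Z$ otherwise. We write $s\in\{1,2\}$ for the span of $\mathcal K$ and set $\sigma^2:=\var(N)$. The fluctuations of $N$ were determined by Cuzick and Slud for (S), Granville and Wigman for (T), Maslova for (K), Dalmao for (E), and Do and Vu for (W).

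\begin{thm}[\cite{Cuz76,Slu91,GW11,Mas74,Dal15,DV20}]\label{thm.clt}
In each of the five models, the ratio $\sigma^2/\E[N]$ has a finite positive limit, and $(N-\E[N])/\sigma$ converges in distribution to $\mathcal N(0,1)$.
\end{thm}

This description has since been refined in several directions. The asymptotics of all moments and cumulants were obtained for smooth processes in \cite{AL21,Gas23}, and concentration inequalities in \cite{BDFZ20,CN23}. These results do not separate an integer from its neighbours, so they leave open the most direct question on $N$: what is the probability of having exactly $k$ zeros? For Kac polynomials and $k=o(\log n/\log\log n)$, it is known on a logarithmic scale \cite{DPSZ02}. For typical values of $k$, we know of no answer in any of the five models. The analogous question for real eigenvalues of Gaussian matrices was treated in \cite{For24} by means of exact formulas, which are not available here. Our main result is the following local limit theorem.

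\begin{thm}\label{thm.llt}
In each of the five models,
\[
\sup_{k\in\mathcal K}\left|\sigma\,\PP(N=k)-s\,\varphi\Big(\frac{k-\E[N]}{\sigma}\Big)\right|\longrightarrow0,
\qquad
\sum_{k\in\mathcal K}\left|\PP(N=k)-\frac s\sigma\,\varphi\Big(\frac{k-\E[N]}{\sigma}\Big)\right|\longrightarrow0 .
\]
\end{thm}

For instance, Kac polynomials satisfy $\E[N]=\frac2\pi\log n+O(1)$ and $\sigma^2\sim v_0\log n$ with $v_0=\frac4\pi(1-\frac2\pi)$, see \cite{EK95,Mas74}. Hence, if $k$ has the parity of $n$ and $k=\frac2\pi\log n+O(\sqrt{\log n})$,
\[
\PP(N=k)\sim\sqrt{\frac{2}{\pi v_0\log n}}\;\exp\left(-\frac{(k-\frac2\pi\log n)^2}{2v_0\log n}\right).
\]
In case (S), we require more smoothness than Cuzick and Slud do, but the same square integrable decay. The process may have long memory, and its spectral density may be unbounded or vanish on a dense open set.

\medskip
Theorem \ref{thm.llt} follows from a regularity statement in which neither stationarity nor a limit theorem is assumed. For $T$ in an unbounded set, let $X=X_T$ be a smooth centered Gaussian process on $[0,T]$ with $\var X(x)=\var X'(x)=1$. We write $X(x)=W(e_x)$, where $W$ is an isonormal process on a real Hilbert space $H$, and we set
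\[
r(x,y):=\langle e_x,e_y\rangle,\qquad
\psi_j(x,y):=\max_{a,b\le j}|\partial_x^a\partial_y^b r(x,y)|,\qquad
A:=\int_0^T(e'_x\otimes e'_x-e_x\otimes e_x)\,dx .
\]
Up to a constant factor, $A$ is the kernel of the second chaotic component of the number of zeros. We make three assumptions, with positive constants independent of $T,x,y$.
\begin{itemize}
\item[(H1)] For each $j$, we have $\psi_j\le C_j$ and $\int_0^T\psi_j(x,y)^2dy\le C_j$.
\item[(H2)] For each $j$, the covariance matrix of $(X(x),\dots,X^{(j)}(x))$ is at least $C_j^{-1}I$. If $x-y\notin T\Z$, the vector $(X(x),X'(x),X(y),X'(y))$ has a density bounded by $C\min(1,\dist(x-y,T\Z))^{-4}$.
\item[(H3)] Some symmetric operator $B$ on $H$ satisfies $\|B\|\le1$, $\|B\|_{\HS}^2\le CT$ and $\Tr(AB)\ge cT$.
\end{itemize}

\begin{thm}\label{thm.reg}
Assume (H1)--(H3) and let $p(k)$ be the probability that $X$ has exactly $k$ zeros in $[0,T]$. Then, uniformly in the integers $k,l$ such that $k-l$ is even,
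\[
\sqrt T\,p(k)\le C,\qquad \sqrt T\,|p(k)-p(l)|\le C\left(\frac{|k-l|}{\sqrt T}\right)^{1/2}+o(1).
\]
\end{thm}

Our starting point is the note \cite{ADP23}, where the Breuer--Major Theorem is upgraded to total variation by differentiating in the direction of an independent copy $\hat X$ of the process. This is the sharp gradient, recalled in Section \ref{sec.sharp}. A number of zeros has no Malliavin derivative, so we work with the finite displacements $X+t\hat X$, at two different scales.

\smallskip
\noindent $i)$ For small $t$, zeros are created or destroyed in pairs at a few distant places, almost independently. This makes $p$ flat on windows of size $T^{1/20}$, see Section \ref{sec.flat}.

\smallskip
\noindent $ii)$ For $t=1$, averaging over $\hat X$ gives a smooth Breuer--Major type functional $F$. A lower bound on a carr\'e du champ $\Gamma[F,G]$ then lets us translate the number of zeros by the size of one window, at a small cost, see Section \ref{sec.shift}.

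\smallskip
Step $i)$ borrows from Nazarov and Sodin \cite{NS20}, who used a small independent perturbation to flip saddle points in their lower bound on the variance of the number of nodal domains. It also uses the extraction of Bernoulli variables from \cite{McD79}. Step $ii)$ is a local form of the change of measure by which fluctuations are bounded from below in \cite{Cha19,BMM22}. The principle that a weak limit theorem and a smoothness estimate give a local one is classical, see \cite{RR15}.

\section{Proof of the main results}

Until Section \ref{sec.models}, we assume (H1)--(H3) and take $T$ large. The constants $c,C$ depend only on those in the assumptions. We fix
\[
\varepsilon:=10^{-4},\quad \kappa:=11/\varepsilon,\quad L:=\log T,\quad K:=T^{1/20},\quad M:=\lceil T^{1+\varepsilon}\rceil,\quad h:=T/M,
\]
and consider the grid $y_i:=ih$, $0\le i\le M$. For a smooth function $f$, let $N_J(f)$ be its number of zeros in an interval $J$, and set
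\[
N(f):=N_{[0,T]}(f),\qquad \|f\|_j:=\max_{a\le j}\,\sup_{[0,T]}|f^{(a)}|,\qquad |f|_*(x):=\max(|f(x)|,|f'(x)|).
\]

\subsection{The sharp gradient}\label{sec.sharp}

Let $\hat W$ be an independent copy of $W$ and $\hat X(x):=\hat W(e_x)$. The symbols $\hat\E$ and $\hat\PP$ refer to integration in $\hat W$ only. If $F$ is a functional of $W$ with Malliavin derivative $DF$, its sharp gradient is ${}^\sharp F:=\hat W(DF)$. In particular ${}^\sharp X=\hat X$. Given $W$, sharp gradients are centered Gaussian variables, with covariance
\[
\hat\E\big[{}^\sharp F\;{}^\sharp G\big]=\Gamma[F,G]:=\langle DF,DG\rangle .
\]
We refer to \cite{ADP23} for this operator and to \cite{NP12} for Malliavin calculus.

Two facts make displacements along $\hat X$ well suited to zeros. First, $X+t\hat X$ is a multiple of a copy of $X$, so that $N(X+t\hat X)$ has law $p$ for every $t$. Second, $\hat X(x)$ and $\hat X'(x)$ are independent standard variables. The Rice formula \cite[Chapter 3]{AW09} thus gives, for any smooth deterministic $f$,
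\begin{equation}\label{eq.rice}
\hat\E\big[N(f+\hat X)\big]=\int_0^T\Phi(f(x),f'(x))\,dx,\qquad \Phi(a,b):=\varphi(a)\int_\R|b+w|\varphi(w)\,dw .
\end{equation}
The function $\Phi$ is smooth, and each of its derivatives is $O(1+|b|)$.

\subsection{Zeros under small perturbations}

Let $Z_i:=(X(y_i),\dots,X^{(\kappa)}(y_i))$ and let $P_i$ be the corresponding Taylor polynomial of $X$ at $y_i$. We define $\hat Z_i$ and $\hat P_i$ in the same way from $\hat X$. By (H1), the Sobolev inequality on unit intervals and Gaussian concentration,
\begin{equation}\label{eq.sup}
\PP(\|X\|_{\kappa+1}>L)=O(T^{-100}).
\end{equation}
Since $h^\kappa\le T^{-11}$, outside this event we have, for all $i$,
\begin{equation}\label{eq.taylor}
|X-P_i|_*(x)\le T^{-10}\quad\text{whenever } |x-y_i|\le4h .
\end{equation}
We shall often use the following \emph{stability principle}, a consequence of the implicit function theorem. If no convex combination of $f$ and $g$ has a double zero in a compact interval $J$, or vanishes at an endpoint of $J$, then $N_J(f)=N_J(g)$.

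\begin{lem}\label{lem.zeros}
Let $J\subset[0,T]$ be an interval of length at most one and $f$ a smooth deterministic function.
\begin{itemize}
\item[(a)] If $\|f\|_2\le2L$ and $T^{-10}\le\eta\le1$, then $\PP(\min_J|f+X|_*\le\eta)\le CL^2\eta$.
\item[(b)] If $|J|^j\sup_J|f^{(j)}|\le2L$, then $\PP(N_J(f+X)>jl)\le C_jL\,l^{2-j}$ for all integers $l\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take an $\eta$-net of $J$ with $O(1/\eta)$ points. If the event occurs and $\|X\|_2\le L$, then $|f+X|_*\le4L\eta$ at a point of the net. At a given point, this has probability $O(L^2\eta^2)$.

(b) The argument goes back to \cite{NW91}. Cut $J$ into $l$ equal pieces. If the event occurs, one piece contains $j$ zeros. Except with probability $O(l^{-j})$, we have $\sup_J|X^{(j)}|\le l$, and Rolle's theorem then gives $|f+X|\le l^{-j}(2L+l)$ at the left endpoint of this piece. A union bound over the $l$ endpoints concludes.
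\end{proof}

The net argument also shows that the zeros of $f+X$ are almost surely simple. The parity of their number is therefore determined by the signs at the endpoints.

\subsection{A moment bound for rare events}

We need to discard events of probability about $T^{-1/2}$ for sums having very few nonzero terms. Chebyshev's inequality is too weak for this, and we use the twentieth moment instead. Note first that
\begin{equation}\label{eq.row}
\sum_{j=0}^M\psi_\kappa(y_i,y_j)^2\le C/h\le CT^\varepsilon\qquad\text{for all } i.
\end{equation}
This follows from (H1) and the bound $\sup_J g^2\le\frac2h\int_Jg^2+2h\int_J g'^2$, valid when $|J|=h$.

\begin{lem}\label{lem.moment}
Let $1\le\lambda\le M$, and let $g_0,\dots,g_M$ be Borel functions such that $|g_i|\le1$ and $\PP(g_i(Z_i)\ne0)\le\lambda/M$. Then $S:=\sum_ig_i(Z_i)$ satisfies
\[
\E\big[(S-\E[S])^{20}\big]\le CT^{60\varepsilon}\big(\lambda^{10}+\lambda^{20}T^{-\alpha/2}\big),
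\]
where $\alpha=1$ in general and $\alpha=2$ if all the $g_i$ are even.
\end{lem}

\begin{proof}
Join two distinct indices $i,j$ when $\psi_\kappa(y_i,y_j)$ exceeds a small constant $c_*$. By \eqref{eq.row}, this graph has maximal degree $O(T^\varepsilon)$, so its vertices split into $O(T^\varepsilon)$ classes without inner edges. At the cost of a factor $CT^{20\varepsilon}$, we may restrict the sum to one class.

Expand the twentieth power. Each term has the form $\E[\prod_{a=1}^l\gamma_a(Z_{i_a})]$, where $l\le20$, the indices $i_a$ are distinct and $\gamma_a$ is a positive power of $g_{i_a}-\E[g_{i_a}(Z_{i_a})]$. The norm of $\gamma_a(Z_{i_a})$ in $L^{1/(1-\varepsilon)}$ is at most
\[
C(\lambda/M)^{1-\varepsilon}\le CT^{2\varepsilon}\lambda/M .
\]
By (H2), each $Z_{i_a}$ can be made standard by a bounded linear map. The joint covariance becomes $I+\Psi$, where $\Psi$ has zero diagonal blocks and $\|\Psi\|\le C\max_{a\ne b}\psi_\kappa(y_{i_a},y_{i_b})$. With respect to the standard Gaussian measure, the joint density is
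\[
\det(I+\Psi)^{-1/2}\exp\Big(\tfrac12\big\langle(I-(I+\Psi)^{-1})w,w\big\rangle\Big)=1+\tfrac12\langle\Psi w,w\rangle+O(\|\Psi\|^2).
\]
If $c_*$ is small enough, this expansion holds in $L^{1/\varepsilon}$. When the $\gamma_a$ are even, the term $\langle\Psi w,w\rangle$ is orthogonal to their product. H\"older's inequality yields
\[
\Big|\E\Big[\prod_a\gamma_a(Z_{i_a})\Big]-\prod_a\E[\gamma_a(Z_{i_a})]\Big|\le CT^{40\varepsilon}(\lambda/M)^l\max_{a\ne b}\psi_\kappa(y_{i_a},y_{i_b})^\alpha .
\]
By \eqref{eq.row} and the Cauchy--Schwarz inequality, $\sum_{i,j}\psi_\kappa(y_i,y_j)^\alpha\le CM^2T^{-\alpha/2}$. These errors thus add up to $O(T^{40\varepsilon}\lambda^{20}T^{-\alpha/2})$. The products of expectations add up to the twentieth moment of a sum of independent, centered and bounded variables with total variance $O(\lambda)$. By Rosenthal's inequality, this moment is $O(\lambda^{10})$.
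\end{proof}

\subsection{Flatness at small scales via nearly double zeros}\label{sec.flat}

\begin{prop}\label{prop.flat}
Uniformly in $k\in\Z$ and in the integers $|j|\le K$,
\[
p(k+2j)=(1+o(1))\,p(k)+o(T^{-1/2}).
\]
\end{prop}

\begin{proof}
Set $t:=T^{-4/5}$ and $\eta:=tT^{2\varepsilon}$. In this proof, an event is \emph{negligible} if its probability is $o(T^{-1/2})$. We study $N(X+t\hat X)$ conditionally on $X$.

\medskip
\noindent\emph{Step 1: nearly double zeros are far apart.} Let $\mathcal D:=\{x:|X|_*(x)\le\eta\}$, and call $i$ \emph{active} if $[y_i,y_{i+1}]$ meets $\mathcal D$. By \eqref{eq.sup} and Lemma \ref{lem.zeros}, outside a negligible event,
\begin{equation}\label{eq.good}
\|X\|_{\kappa+1}\le L,\qquad \mathcal D\subset[2,T-2],\qquad \min(|X(0)|,|X(T)|)>\eta .
\end{equation}
Let $|i-j|\ge2$. Taking an $\eta$-net in each of the two cells and using (H2), we bound the probability that \eqref{eq.good} holds and that $i,j$ are both active by $C(h/\eta)^2h^{-4}(L\eta)^4$. By \eqref{eq.row}, the sum of $\psi_\kappa(y_i,y_j)^2$ over such active pairs has, on the event \eqref{eq.good}, an expectation at most
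\[
CL^4T\eta^2h^{-4}\le CL^4T^{-3/5+8\varepsilon}=o(T^{-1/2}).
\]
Outside a negligible event, this sum is therefore less than any fixed constant $c_0\in(0,1/4)$.

Since $r(x,y)\ge1-(x-y)^2/2$, two distinct active indices are then either consecutive or such that $|y_i-y_j|>1$. Let $\mathcal I$ be the set of active $j$ for which $j-1$ is not active. The points $(y_j)_{j\in\mathcal I}$ are at mutual distances larger than one, and
\[
\mathcal D\subset\bigcup_{j\in\mathcal I}[y_j,y_j+2h].
\]
Given $X$, the off-diagonal blocks of the covariance matrix $\Sigma$ of $(\hat Z_j)_{j\in\mathcal I}$ have total Hilbert--Schmidt norm at most $(\kappa+1)\sqrt{c_0}$. For $c_0$ small, (H1) and (H2) give
\begin{equation}\label{eq.gram}
c_1I\le\Sigma\le CI .
\end{equation}

\medskip
\noindent\emph{Step 2: localizing the displacement.} Let $\zeta:\R\to[0,1]$ be smooth, equal to one on $[-3,3]$ and supported in $[-4,4]$. Put $\zeta_j(x):=\zeta((x-y_j)/h)$ and compare
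\[
f:=X+t\hat X\qquad\text{and}\qquad g:=X+t\sum_{j\in\mathcal I}\zeta_j\hat P_j .
\]
Outside a negligible event, $\|\hat X\|_{\kappa+1}\le L$ and, by Lemma \ref{lem.zeros}, $\min|f|_*>T^{-10}$. Any convex combination of $f$ and $g$ is then within $CtL/h<\eta$ of $X$ for the norm $\|\cdot\|_1$. It has no double zero outside $\mathcal D$, and does not vanish at $0$ or $T$. It has no double zero in $\mathcal D$ either, because $|f-g|_*\le T^{-10}$ there by \eqref{eq.taylor}. So $N(f)=N(g)$. The supports of the $\zeta_j$ being disjoint,
\begin{equation}\label{eq.sum}
N(X+t\hat X)=N(X)+\sum_{j\in\mathcal I}\Delta_j,\qquad \Delta_j:=N(X+t\zeta_j\hat P_j)-N(X).
\end{equation}
Each $\Delta_j$ is a function of $X$ and $\hat Z_j$ only. We set it to zero when it is infinite, which does not happen on the event under consideration.

\medskip
\noindent\emph{Step 3: many terms can gain or lose a pair of zeros.} Call $i\in\{1,\dots,M-1\}$ \emph{pivotal} if
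\[
|X'(y_i)|\le h/4,\qquad 1\le|X''(y_i)|\le2,\qquad \max_{3\le a\le\kappa}|X^{(a)}(y_i)|\le1,\qquad |P_i(x^*)|\le t .
\]
Here $x^*$ is the critical point of $P_i$ in $[y_i-h/2,y_i+h/2]$, which exists and is unique under the first three conditions. Being pivotal is a symmetric condition on $Z_i$. Once the other coordinates are fixed, it confines $X(y_i)$ to an interval of length $2t$. The density of $Z_i$ is bounded above and below on compact sets, so the probability of being pivotal is of exact order $ht$. Lemma \ref{lem.moment}, with $\alpha=2$ and $\lambda$ of order $tT=T^{1/5}$, shows that there are at least $cT^{1/5}$ pivotal indices, except with probability $O(T^{60\varepsilon-1})$.

If $i$ is pivotal, then $x^*\in\mathcal D$ by \eqref{eq.taylor}, so $x^*\in[y_j,y_j+2h]$ for some $j\in\mathcal I$. Each $j$ arises from at most three indices $i$. We can thus select, as a function of $X$, a set $\mathcal J\subset\mathcal I$ of $m_1:=\lfloor cT^{1/5}\rfloor$ such indices $j$.

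Fix $j\in\mathcal J$ and let $J:=[y_j-4h,y_j+4h]$. On $J$ we have $|X''|\ge1/2$, say $X''\ge1/2$, the other case being symmetric. Then
\[
X(x^*)\le2t,\qquad X(x)\ge-3t+(x-x^*)^2/4\quad\text{for }x\in J .
\]
In particular, $X>0$ on the part of $J$ where $\zeta_j<1$. Suppose that $\hat Z_j$ is within distance one of $(6,0,\dots,0)$. Then $\hat P_j\ge4$ on $J$, and $X+t\zeta_j\hat P_j$ has no zero in $J$. Suppose now that $\hat Z_j$ is within distance one of $(-6,0,\dots,0)$. Then this function is negative at $x^*$, positive at the endpoints of $J$, and strictly convex since $t/h^2\to0$. It has exactly two zeros in $J$. Hence $\Delta_j$ is constant on each of these two balls, and its two values differ by $2$.

\medskip
\noindent\emph{Step 4: extracting a binomial variable.} By \eqref{eq.gram}, given $X$, the family $(\hat Z_j)_{j\in\mathcal I}$ has the law of $(\sqrt{c_1}\,\xi_j+V_j)_{j\in\mathcal I}$. Here the $\xi_j$ are independent standard Gaussian vectors, and $V$ is an independent centered Gaussian family with covariance at most $CI$. Except with probability $e^{-m_1}$, we have $\sum_{j\in\mathcal J}|V_j|^2\le Cm_1$, so that $|V_j|\le C$ for at least half of the $j\in\mathcal J$.

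Given $(X,V)$, the $\Delta_j$ are independent. For the indices just mentioned, both balls of Step 3 have a probability bounded from below. The law of $\Delta_j$ is then a mixture which gives a fixed weight $c>0$ to the uniform law on two integers at distance $2$. Choose the components of these mixtures independently. Except with probability $e^{-cm_1}$, the uniform component is chosen at least $m:=\lfloor c'T^{1/5}\rfloor$ times. Let $\beta$ be the binomial law with parameters $(m,1/2)$. From \eqref{eq.sum}, we obtain a sub-probability measure $\nu$ on $\Z$ such that, uniformly in $k$,
\begin{equation}\label{eq.binomial}
p(k)=\sum_{l\in\Z}\beta(l)\,\nu(k-2l)+o(T^{-1/2}).
\end{equation}

Let $|j|\le K$. If $|l+j-m/2|\le L\sqrt m$, then $\log(\beta(l+j)/\beta(l))=O(KL/\sqrt m)=o(1)$. Otherwise $\beta(l+j)\le e^{-2L^2}$ by Hoeffding's inequality. In both cases $\beta(l+j)\le(1+o(1))\beta(l)+T^{-1}$. Inserting this in \eqref{eq.binomial} gives the upper bound on $p(k+2j)$. Exchanging $k$ and $k+2j$ gives the lower bound.
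\end{proof}

\subsection{Translating the number of zeros via a carr\'e du champ}\label{sec.shift}

\begin{prop}\label{prop.shift}
Let $N:=N(X+\hat X)$, let $K_\pm:=(\frac12\pm T^{-\varepsilon})K$, and let $g_k$ be the indicator function of $\{k+2,k+4,\dots\}$. There is a random variable $\Lambda$ with $\E[\Lambda^2]\le CK^2/T$ such that, uniformly in $k$,
\[
\sum_{0\le j<K_-}p(k-2j)-o\Big(\frac K{\sqrt T}\Big)\le\E[\Lambda\,g_k(N)]\le\sum_{0\le j<K_+}p(k-2j)+o\Big(\frac K{\sqrt T}\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the carr\'e du champ.} Let $F:=\hat\E[N]=\int_0^T\Phi(X,X')\,dx$. With $B$ as in (H3), let $G$ be the element of the second chaos such that $\langle DG,e\rangle=W(Be)$ for all $e\in H$. Setting $U(x):=W(Be_x)$, we have
\[
{}^\sharp F=\int_0^T\nabla\Phi(X,X')\cdot(\hat X,\hat X')\,dx,\qquad
\Gamma:=\hat\E\big[{}^\sharp F\;{}^\sharp G\big]=\int_0^T\nabla\Phi(X,X')\cdot(U,U')\,dx .
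\]
In \cite{ADP23}, such a quantity is shown to concentrate by means of a limit theorem for $({}^\sharp F,{}^\sharp G)$. We need a rate, so we estimate its first two moments. A direct computation shows that the mean Hessian matrix of $\Phi$ at $(X(x),X'(x))$ is $\frac1{2\pi}\operatorname{diag}(-1,1)$. Gaussian integration by parts then gives
\[
\E[\Gamma]=\frac1{2\pi}\Tr(AB)\ge cT .
\]
The integrand in $\Gamma$ is a function of $(X,X',U,U')(x)$ whose gradient grows polynomially. By the Gaussian covariance identity, the covariance of its values at $x$ and $y$ is at most $C\sum|\langle B^ie_x^{(a)},e_y^{(b)}\rangle|$, the sum being over $0\le i\le2$ and $a,b\in\{0,1\}$. With $R_a:=\int_0^Te_x^{(a)}\otimes e_x^{(a)}dx$, assumption (H1) yields
\[
\iint\langle B^ie_x^{(a)},e_y^{(b)}\rangle^2dx\,dy=\Tr(B^iR_aB^iR_b)\le\|R_a\|_{\HS}\|R_b\|_{\HS}\le CT .
\]
Hence $\var(\Gamma)\le CT^{3/2}$. Moreover, the mean and the variance of $|DG|^2$ are $O(T)$, and $U$ satisfies \eqref{eq.sup} because $\|B\|\le1$. For suitable constants, the event
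\[
\Omega_0:=\big\{\Gamma\ge cT,\quad|DG|^2\le CT,\quad\|X\|_{\kappa+1}\le L,\quad\|U\|_{\kappa+1}\le L\big\}
\]
therefore has probability $1-O(T^{-1/2})$. It depends on $W$ only.

\medskip
\noindent\emph{Step 2: the shift.} We now freeze $W$ in $\Omega_0$ and set
\[
v:=\frac K\Gamma\,DG,\qquad u(x):=\langle v,e_x\rangle=\frac K\Gamma\,U(x),\qquad \Delta:=N(X+u+\hat X)-N(X+\hat X).
\]
Then $|v|^2\le CK^2/T$ and $\|u\|_{\kappa+1}\le CKL/T$. By \eqref{eq.rice} and Taylor's formula,
\begin{equation}\label{eq.mean}
\hat\E[\Delta]=K+O(TL\|u\|_1^2)=K+o(1).
\end{equation}
Let us prove that, uniformly on $\Omega_0$,
\begin{equation}\label{eq.drift}
\hat\PP\big(\Delta\text{ is odd or }|\Delta-K|>2KT^{-\varepsilon}\big)=o(K/\sqrt T).
\end{equation}
For $\Delta$ to be odd, adding $u$ must change the sign of $X+\hat X$ at $0$ or $T$. This has probability $O(KL/T)$.

Take a smooth partition of unity $(\chi_i)_{0\le i\le M}$ on $[0,T]$, with $\chi_i$ supported in $J_i:=[y_i-h,y_i+h]\cap[0,T]$ and $\|\chi_i\|_j\le C_jh^{-j}$. Put $f_{-1}:=X$ and $f_i:=f_{i-1}+\chi_iu$. Then
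\[
\Delta=\sum_{i=0}^M d_i,\qquad d_i:=N_{J_i}(f_i+\hat X)-N_{J_i}(f_{i-1}+\hat X).
\]
We approximate $d_i$ by the following bounded function of $\hat Z_i$:
\[
\tilde d_i:=\min\big(N_{J_i}(f_i+\hat P_i),T^\varepsilon\big)-\min\big(N_{J_i}(f_{i-1}+\hat P_i),T^\varepsilon\big),\qquad \tilde\Delta:=\sum_{i=0}^M\tilde d_i .
\]
Let $f$ be $f_i$ or $f_{i-1}$. On $J_i$, it satisfies both hypotheses of Lemma \ref{lem.zeros}, with $j=\kappa$. Except with probability $O(L^2T^{-10})$, the function $f+\hat X$ has at most $T^\varepsilon$ zeros in $J_i$, satisfies $|f+\hat X|_*>T^{-10}$ on $J_i$, and exceeds $T^{-10}$ in modulus at both endpoints. By \eqref{eq.taylor} and the stability principle, $\hat\PP(d_i\ne\tilde d_i)\le T^{-9}$. Hence
\[
\hat\PP(\Delta\ne\tilde\Delta)\le T^{-7}.
\]
Lemma \ref{lem.zeros}(b), with $j=5$ on unit intervals, gives $\hat\E[\Delta^2]\le CLT^2$. As $|\tilde\Delta|\le T^2$, the Cauchy--Schwarz inequality and \eqref{eq.mean} show that $\hat\E[\tilde\Delta]=K+o(1)$.

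By the stability principle again, $d_i\neq0$ almost surely requires that $\min_{J_i}|f_{i-1}+\hat X|_*\le\|\chi_iu\|_1$, or that the sign changes at $0$ or $T$. Consequently,
\[
\hat\PP(\tilde d_i\ne0)\le CL^3K/(Th)+T^{-9}\le KT^{2\varepsilon-1}.
\]
We can thus apply Lemma \ref{lem.moment} to $\hat X$ and to the functions $T^{-\varepsilon}\tilde d_i$, with $\alpha=1$ and $\lambda=2KT^{3\varepsilon}$. Markov's inequality gives
\[
\hat\PP\big(|\tilde\Delta-\hat\E[\tilde\Delta]|>KT^{-\varepsilon}\big)\le CT^{160\varepsilon}\big(K^{-10}+T^{-1/2}\big)\le CT^{160\varepsilon-1/2}.
\]
Since $160\varepsilon<1/20$, this proves \eqref{eq.drift}.

\medskip
\noindent\emph{Step 3: the cost of the shift.} Replacing $\hat X$ by $\hat X+u$ amounts to translating $\hat W$ by $v$, and $\hat W(v)=K\,{}^\sharp G/\Gamma$. Define
\[
\Lambda:=\one_{\Omega_0}\left(\exp\Big(\frac K\Gamma\,{}^\sharp G-\frac{|v|^2}2\Big)-1\right).
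\]
Then $\E[\Lambda^2]=\E[\one_{\Omega_0}(e^{|v|^2}-1)]\le CK^2/T$. The Cameron--Martin formula, applied conditionally on $W$, reads
\[
\E[\Lambda\,g_k(N)]=\E\big[\one_{\Omega_0}\big(g_k(N+\Delta)-g_k(N)\big)\big].
\]
Except with probability $o(K/\sqrt T)$, the event $\Omega_0$ holds and $\Delta/2$ is an integer of $[K_-,K_+]$. In that case, $g_k(N+\Delta)-g_k(N)$ is the indicator that $N=k-2j$ for some $0\le j<\Delta/2$. The proposition follows.
\end{proof}

\subsection{Back to the five models}\label{sec.models}

We now check (H1)--(H3). In case (S), we rescale time so that $\rho''(0)=-1$. In the other cases we proceed as in \cite{EK95}: we divide the polynomial by its standard deviation, and parametrize the circle or the projective line by the arc length of the curve $e_x$. The total length is $T=\pi\E[N]$, and $X$ extends smoothly to $\R$ with $X(x+T)=\pm X(x)$. Let $d(x,y)$ be $|x-y|$ in case (S) and $\dist(x-y,T\Z)$ otherwise.

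A \emph{local limit} is a limit in law of processes $X_T(x_T+\cdot)$ along a sequence $T\to\infty$. It is \emph{non-degenerate} if its derivatives of all orders, at any finite set of distinct points, are linearly independent. This holds for a stationary process with a spectral density, since a nonzero exponential polynomial has isolated zeros. In each model, we shall verify the following.
\begin{itemize}
\item[(P)] For each $j$, the variance of $X^{(j)}$ is uniformly bounded. All local limits are non-degenerate. Finally, $r(x,y)\to0$ uniformly as $d(x,y)\to\infty$.
\end{itemize}
Under (P), all derivatives of $r$ are bounded, and interpolation on unit squares gives
\begin{equation}\label{eq.interp}
\psi_j(x,y)\le C_j\sup_{|x'-x|\le1,\;|y'-y|\le1}|r(x',y')|^{3/4}.
\end{equation}

Property (P) implies (H2) for large $T$, by compactness. This is immediate for the first half of (H2). For the second half, consider a sequence of pairs $(x,y)$. If $d(x,y)\to\infty$, the covariance matrix of $(X(x),X'(x),X(y),X'(y))$ tends to the identity. Otherwise we may assume, using periodicity if needed, that $y-x$ converges and that there is a local limit at $x$. The four successive divided differences of $X$ at the nodes $x,x,y,y$ then have a non-degenerate limit. Our vector is their image under a triangular matrix with determinant $(y-x)^4$, which gives the bound on the density.

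\medskip
\noindent\emph{Stationary processes.} The process has a spectral density $S$ because $\rho\in L^2$, and (H1) and (P) are clear. Take for $H$ the Hermitian functions in $L^2(S(\lambda)d\lambda)$, with $e_x(\lambda)=e^{i\lambda x}$. Choose a bounded symmetric set $E$ of positive measure on which $S$ is positive and bounded, and on which $\lambda^2-1$ has a constant sign. Let
\[
B_0:=\int_0^T(\one_Ee_y)\otimes(\one_Ee_y)\,dy .
\]
This operator is nonnegative with trace at most $T$. By Plancherel's formula,
\[
\|B_0\|\le2\pi\sup_ES,\qquad \frac1T\Tr(AB_0)\longrightarrow2\pi\int_E(\lambda^2-1)S(\lambda)^2d\lambda\ne0 .
\]
So (H3) holds for a constant multiple of $B_0$.

\medskip
\noindent\emph{Trigonometric polynomials.} Here $T=2\pi\omega$ with $\omega^2=\frac1n\sum_{j=1}^nj^2$, and
\[
r(x,y)=\frac1n\sum_{j=1}^n\cos\frac{j(x-y)}{\omega}=O\Big(\frac1{1+d(x,y)}\Big).
\]
The only local limit is stationary, with uniform spectral measure on $[-\sqrt3,\sqrt3]$. This gives (P), and then (H1) by \eqref{eq.interp}. The operator $A$ has the double eigenvalues $\frac T{2n}(j^2/\omega^2-1)$, $1\le j\le n$, so (H3) holds with $B=cA$.

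\medskip
\noindent\emph{Kostlan polynomials.} Here $T=\pi\sqrt n$ and $r(x,y)=\cos^n((x-y)/\sqrt n)$, so that $|r(x,y)|\le e^{-d(x,y)^2/2}$. The only local limit has covariance $e^{-(x-y)^2/2}$. Thus (P) and (H1) hold. Assumption (H3) is checked at the end of this section.

\medskip
\noindent\emph{Kac and Weyl polynomials.} Write the polynomial as $\sum c_ja_jz^j$. Let $\pi_z$ be the probability on $\{0,\dots,n\}$ proportional to $c_j^2z^{2j}$, with mean $\mu(z)$ and standard deviation $\tau(z)$. The element of arc length is $dx=\tau(z)\,dz/|z|$. The law $\pi_z$ is log-concave, so it decays geometrically around its mode on the scale $1/\max\pi_z$. Together with Chebyshev's inequality, this gives the standard bound
\begin{equation}\label{eq.logc}
\pi_z(j)\le\frac C{\tau(z)}\exp\Big(-c\,\frac{|j-\mu(z)|}{\tau(z)}\Big)\qquad\text{when }\tau(z)\ge1 .
\end{equation}
Differentiating, we find that $|d\mu/dx|=2\tau$ and that $|d\log\tau/dx|$ is the modulus of the skewness of $\pi_z$. By \eqref{eq.logc}, the latter is bounded where $\tau\ge1$.

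Let us identify the local limits. Up to extraction, a sequence of base points $z_n$ falls into one of three cases.

\begin{enumerate}
\item It stays in a compact subset of $(-1,1)$ for (K), or of $\R$ for (W). The polynomial then converges to the entire series $\sum_{j\ge0}c_ja_jz^j$ for (W), and to the corresponding series on $(-1,1)$ for (K).
\item The point $1/z_n$ for (K), or $\sqrt n/z_n$ for (W), stays in a compact subset of $(-1,1)$. In this new variable, the reversed polynomial converges in law, after normalization, to $\sum_{j\ge0}a_jz^j$.
\item We have $|z_n|\to1$ for (K), or $|z_n|\to\infty$ and $\limsup z_n^2/n\le1$ for (W).
\end{enumerate}

In the first two cases, the limit curve is analytic and regular, and has infinite length in both directions. The limit process is non-degenerate by Hermite interpolation, all its coefficients being nonzero.

In the third case, the ratios $\pi_{z_n}(j+1)/\pi_{z_n}(j)$ tend to one on arbitrarily long ranges next to the mode. Hence $\max\pi_{z_n}\to0$ and $\tau(z_n)\to\infty$. Let $\nu_n$ be the standardized version of $\pi_{z_n}$ and write $z=z_ne^{\theta/\tau(z_n)}$. Up to a deterministic factor, the polynomial has covariance
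\[
\int e^{(\theta+\theta')w}\,\nu_n(dw).
\]
By \eqref{eq.logc}, these kernels are holomorphic and uniformly bounded near the origin, where $|dx/d\theta|=1$. This bounds the variances of the derivatives of $X$ at the base point. Also by \eqref{eq.logc}, a subsequence of $\nu_n$ converges to a law $\nu$ with a density. At bounded arc length from $z_n$, our bounds on $d\mu/dx$ and $d\log\tau/dx$ show that $|dx/d\theta|$ is bounded above and below. They also show that the laws proportional to $e^{2\theta w}\nu_n(dw)$ have bounded moments of all orders, and hence bounded normalizing constants. We may therefore pass to the limit in the kernel and in its derivatives. The limit is non-degenerate because the functions $w^je^{\theta w}$ are linearly independent in $L^2(\nu)$.

This proves the first two assertions of (P). It also shows that, for each fixed $\tau_0$, the set $\{\tau\le\tau_0\}$ lies in two arcs of bounded length around $z=0$ and $z=\infty$.

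Let us turn to the correlation, which we view for a moment as a function of the variable $z$. Let $z=e^a<z'=e^b$, and let $\ell(z,z')$ be the arc length of $[z,z']$. The second derivative of $\theta\mapsto\log\sum c_j^2e^{2j\theta}$ is $4\tau(e^\theta)^2$, whence
\[
-\log r(z,z')=2\int_a^b\min(\theta-a,b-\theta)\,\tau(e^\theta)^2\,d\theta .
\]
Consider a point at arc length more than one from $z$, from $z'$ and from $\{\tau\le1\}$. Around it, $\tau$ varies by a bounded factor over a unit of arc length, so the minimum above is at least $c/\tau(e^\theta)$. Therefore
\[
r(z,z')\le Ce^{-c\ell(z,z')}.
\]
Negative points are treated by symmetry. For points of opposite signs, we have $r(z,-z')=\sum_j(-1)^j\sqrt{\pi_z(j)\pi_{z'}(j)}$, which is the alternating sum of a unimodal sequence. Thus
\[
|r(z,-z')|\le\min\Big(r(z,z'),\;C\big(1+\tau(z)+\tau(z')\big)^{-1/2}\Big).
\]
If this stays away from zero, then $z$ and $-z'$ lie in a common arc of bounded length around $0$ or $\infty$. This completes the proof of (P). By \eqref{eq.interp}, each $\psi_j$ decays exponentially in $\ell(|z|,|z'|)$, and (H1) follows.

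\medskip
\noindent\emph{Assumption (H3) for (E), (K) and (W).} In these three models, $\sup_x\int\psi_1(x,y)dy$ is bounded. Schur's test gives $\|A\|\le\|R_0\|+\|R_1\|\le C$. Moreover,
\[
\Tr(A^2)=\iint\big(r^2-(\partial_xr)^2-(\partial_yr)^2+(\partial_x\partial_yr)^2\big)\,dx\,dy .
\]
For base points outside a set of length $o(T)$, the local limit is stationary with a fixed covariance $\rho$. For (E), we saw that $\rho(x)=e^{-x^2/2}$. For (W), we have $T\sim2\sqrt n$, and the same limit holds on $|z|\le(1-\delta)\sqrt n$ for each $\delta>0$. For (K), we have $T\sim2\log n$, and the substitution $z=\tanh x$ gives $\rho=1/\cosh$ on $|z|\le1-\frac{\log n}n$, hence also on the image of this set under $z\mapsto1/z$. By (P) and the integrability of $\psi_1$, large values of $d(x,y)$ contribute uniformly little to the integral in $y$. Consequently,
\[
\frac1T\Tr(A^2)\longrightarrow\int_\R(\rho^2-2\rho'^2+\rho''^2)=\int_\R(\rho+\rho'')^2>0,
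\]
and (H3) holds with $B=cA$.

\subsection{Conclusion}

We first prove Theorem \ref{thm.reg}. By Proposition \ref{prop.flat}, both sums in Proposition \ref{prop.shift} are equal to $\frac K2\big((1+o(1))p(k)+o(T^{-1/2})\big)$. Hence, uniformly in $k$,
\[
(1+o(1))\,p(k)=\frac2K\,\E[\Lambda\,g_k(N)]+o(T^{-1/2}).
\]
Since $\E[\Lambda^2]\le CK^2/T$, we get $p(k)\le C/\sqrt T$, and the factor $1+o(1)$ can then be dropped. If $k<l$ have the same parity, $g_k-g_l$ is bounded by the indicator of $(k,l]$. By the Cauchy--Schwarz inequality,
\[
\sqrt T\,|p(k)-p(l)|\le C\,\PP(k<N\le l)^{1/2}+o(1)\le C\Big(\frac{l-k}{\sqrt T}\Big)^{1/2}+o(1).
\]
This is Theorem \ref{thm.reg}.

\medskip
To deduce Theorem \ref{thm.llt}, we need the weak limit of $\tilde N:=(N-\E[N])/\sigma$ on each parity class. For polynomials, the parity is deterministic. In case (S), set $\pi_T(x):=\operatorname{sgn}(X(x)X(x+T))$, so that $(-1)^N=\pi_T(0)$. Translating the interval $[0,T]$ by $x$ changes $N$ by $O(x)$ in $L^1$. If $g$ is bounded and Lipschitz and $R$ is fixed, stationarity thus gives
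\[
\E\big[g(\tilde N)(-1)^N\big]=\E\Big[g(\tilde N)\,\frac1R\int_0^R\pi_T(x)\,dx\Big]+O(R/\sigma).
\]
As $T\to\infty$, the second moment of the average of $\pi_T$ converges to
\[
\frac1{R^2}\int_0^R\!\!\int_0^R\Big(\frac2\pi\arcsin\rho(x-y)\Big)^2dx\,dy,
\]
which tends to zero as $R\to\infty$. So the parity of $N$ is asymptotically uniform and independent of $\tilde N$.

Put $z_k:=(k-\E[N])/\sigma$ and fix $\delta\in(0,1)$. In all five models, Theorem \ref{thm.clt} and the above give, uniformly in $k\in\mathcal K$,
\[
\sum_{0<j\le\delta\sigma/2}p(k+2j)=\frac s2\int_{z_k}^{z_k+\delta}\varphi(w)\,dw+o(1).
\]
By Section \ref{sec.models}, Theorem \ref{thm.reg} applies, and $\sigma^2$ is of order $T$. Each term of the sum is therefore $p(k)+O(\sqrt\delta/\sigma)+o(1/\sigma)$, and we obtain
\[
\limsup\;\sup_{k\in\mathcal K}|\sigma p(k)-s\varphi(z_k)|\le C\sqrt\delta .
\]
Letting $\delta$ go to zero proves the first assertion of Theorem \ref{thm.llt}. For the second one, we sum this uniform estimate over $|z_k|\le R$. By Chebyshev's inequality, the other terms contribute $O(R^{-2})$, and we finally let $R$ go to infinity. \qed

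\begin{thebibliography}{BDFZ20}

\bibitem[AL21]{AL21} M. Ancona and T. Letendre. Zeros of smooth stationary Gaussian processes. \emph{Electron. J. Probab.}, 26, 2021.

\bibitem[ADP23]{ADP23} J. Angst, F. Dalmao and G. Poly. A total variation version of Breuer--Major Central Limit Theorem under $\mathbb D^{1,2}$ assumption. arXiv preprint, 2023.

\bibitem[AW09]{AW09} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem[BDFZ20]{BDFZ20} R. Basu, A. Dembo, N. Feldheim and O. Zeitouni. Exponential concentration for zeroes of stationary Gaussian processes. \emph{Int. Math. Res. Not.}, 2020.

\bibitem[BMM22]{BMM22} D. Beliaev, M. McAuley and S. Muirhead. Fluctuations of the number of excursion sets of planar Gaussian fields. \emph{Probab. Math. Phys.}, 3, 2022.

\bibitem[CN23]{CN23} V. H. Can and O. Nguyen. Concentration inequalities for the number of real zeros of Kac polynomials. arXiv:2311.15446, 2023.

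\bibitem[Cha19]{Cha19} S. Chatterjee. A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.}, 47, 2019.

\bibitem[Cuz76]{Cuz76} J. Cuzick. A central limit theorem for the number of zeros of a stationary Gaussian process. \emph{Ann. Probab.}, 4, 1976.

\bibitem[Dal15]{Dal15} F. Dalmao. Asymptotic variance and CLT for the number of zeros of Kostlan Shub Smale random polynomials. \emph{C. R. Math. Acad. Sci. Paris}, 353, 2015.

\bibitem[DPSZ02]{DPSZ02} A. Dembo, B. Poonen, Q.-M. Shao and O. Zeitouni. Random polynomials having few or no real zeros. \emph{J. Amer. Math. Soc.}, 15, 2002.

\bibitem[DV20]{DV20} Y. Do and V. Vu. Central limit theorems for the real zeros of Weyl polynomials. \emph{Amer. J. Math.}, 142, 2020.

\bibitem[EK95]{EK95} A. Edelman and E. Kostlan. How many zeros of a random polynomial are real? \emph{Bull. Amer. Math. Soc.}, 32, 1995.

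\bibitem[For24]{For24} P. J. Forrester. Local central limit theorem for real eigenvalue fluctuations of elliptic GinOE matrices. \emph{Electron. Commun. Probab.}, 29, 2024.

\bibitem[Gas23]{Gas23} L. Gass. Cumulants asymptotics for the zeros counting measure of real Gaussian processes. \emph{Probab. Theory Related Fields}, 187, 2023.

\bibitem[GW11]{GW11} A. Granville and I. Wigman. The distribution of the zeros of random trigonometric polynomials. \emph{Amer. J. Math.}, 133, 2011.

\bibitem[Mas74]{Mas74} N. B. Maslova. On the variance of the number of real roots of random polynomials, and On the distribution of the number of real roots of random polynomials. \emph{Theory Probab. Appl.}, 19, 1974.

\bibitem[McD79]{McD79} D. R. McDonald. On local limit theorem for integer-valued random variables. \emph{Theory Probab. Appl.}, 24, 1979.

\bibitem[NS20]{NS20} F. Nazarov and M. Sodin. Fluctuations in the number of nodal domains. \emph{J. Math. Phys.}, 61, 2020.

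\bibitem[NP12]{NP12} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem[NW91]{NW91} D. Nualart and M. Wschebor. Int\'egration par parties dans l'espace de Wiener et approximation du temps local. \emph{Probab. Theory Related Fields}, 90, 1991.

\bibitem[RR15]{RR15} A. R\"ollin and N. Ross. Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli}, 21, 2015.

\bibitem[Slu91]{Slu91} E. Slud. Multiple Wiener--It\^o integral expansions for level-crossing-count functionals. \emph{Probab. Theory Related Fields}, 87, 1991.

\end{thebibliography}

\end{document}
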